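# A short proof of the existence of $C^{1/5-\delta}$ Euler flows with compact support in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of Isett's theorem that the incompressible Euler equations on $\mathbb R\times\mathbb T^3$ have nonzero weak solutions with compact support in time, with $v\in C^{1/5-\delta}_{t,x}$ and $p\in C^{2(1/5-\delta)}_{t,x}$. The proof freezes the velocity and the stress on small moving cells and adds explicit waves with linear phases. It uses no mollification, flow maps, commutator estimates, singular integrals or stationary phase. The pressure is never modified, so one may take $p\equiv0$.

## 1. Introduction

We consider weak (distributional) solutions of

$$
\partial_tv+\operatorname{div}(v\otimes v)+\nabla p=0,\qquad \operatorname{div}v=0 \tag{E}
$$

on $\mathbb R\times\mathbb T^3$, where $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. Hölder spaces are taken in $(t,x)$ jointly.

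**Theorem 1.** *Let $0<\beta<1/5$ and $\sigma>0$. Let $u$ be a vector field and $p$ a function, both smooth and compactly supported on $\mathbb R\times\mathbb T^3$, with $\operatorname{div}u=0$ and $\int u(t,x)\,dx=0$ for all $t$. Suppose that $(u,p)$ solves (E) at all times outside a compact set $J\subset\mathbb R$.*

*Then there is $v\in C^\beta(\mathbb R\times\mathbb T^3)$ such that $(v,p)$ is a weak solution of (E), and $v(t,\cdot)=u(t,\cdot)$ whenever $\operatorname{dist}(t,J)>\sigma$.*

Both main theorems of Isett [12] follow at once.

**Corollary 2** ([12, Theorem 1.1]). *For every $\delta\in(0,1/5)$ there is a nonzero weak solution of (E), compactly supported in time, with $v\in C^{1/5-\delta}$ and $p\in C^{2(1/5-\delta)}$. In fact one can take $p\equiv0$.*

*Proof.* Let $\zeta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Apply Theorem 1 with $\beta=1/5-\delta$ and

$$
u=\zeta(t)(\sin 2\pi x_2,0,0),\qquad p=0,\qquad J=\{1\le|t|\le2\},\qquad \sigma=\tfrac12 .
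$$

Then $v=u\not\equiv0$ for $|t|<1/2$, and $v=0$ for $|t|>5/2$. ∎

Replacing $v$ by $\kappa v(\kappa t,x)$ with $\kappa$ large makes the energy arbitrarily large and the time support arbitrarily short, as in [12].

**Corollary 3** ([12, Theorem 1.2]). *Let $0<\beta<1/5$. Every smooth solution $(V,P)$ of (E) on $(-2,2)\times\mathbb T^3$ agrees on $(-1,1)\times\mathbb T^3$ with a $C^\beta$ weak solution that is constant for $|t|\ge3/2$.*

*Proof.* The spatial mean of $V$ is constant in time, so after a Galilean transformation it is zero. Let $\zeta\in C_c^\infty(-1.3,1.3)$ equal $1$ on $[-1.2,1.2]$. Apply Theorem 1 to $(\zeta V,\zeta P)$ with $J=\{1.2\le|t|\le1.3\}$ and $\sigma=0.1$. Then undo the transformation. ∎

### Previous work

De Lellis and Székelyhidi constructed continuous, and then $C^{1/10-}$, Euler flows that do not conserve energy [9, 10]. Isett [12] reached every exponent below $1/5$. Buckmaster, De Lellis and Székelyhidi [1] gave a much shorter proof for this range, published jointly with Isett as [2]. Isett and Oh [14] obtained compact support in space as well.

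Isett [13] later reached every exponent below $1/3$, which is the sharp threshold by [5]. That proof was simplified by Buckmaster, De Lellis, Székelyhidi and Vicol [3], and Giri and Radu [11] found a different one that works in two dimensions. The survey [4] also gives an elementary construction, but only for a small exponent.

The simplest earlier routes to Corollary 2 that I know of are the schemes of [1, 2] and of [3]. Both require:

- mollification, with commutator estimates;
- phases transported by the flow of the mollified velocity, with estimates for their higher derivatives;
- a nonlocal inverse of the divergence, with Schauder and stationary phase estimates;
- a hierarchy of superexponential parameters.

The scheme of [3] also glues exact Euler solutions.

### What is new

The proof below needs none of these tools. Its induction involves only sup norms of the stress and of first derivatives. It rests on one proposition with one small parameter, which stays fixed throughout the iteration. No result beyond calculus and Fourier series is quoted.

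The main observation is that transported phases, singled out in [1] as one of the two key ingredients for the exponent $1/5$, are unnecessary. If the pressure is never changed, then the acceleration of the approximate solution is as small as the gradient of its stress. Consequently the velocity and the stress can be replaced by *constants* on suitable straight space-time cylinders, with no loss in the exponent. The correction depends on the previous approximation only through finitely many point values, so no derivatives are lost. The new stress is given by an explicit local formula.

The conclusion is also stronger than that of [12], since the pressure is smooth and prescribed in advance. I do not claim exponents beyond $1/5$, or a prescribed energy profile.

Several ingredients are borrowed:

- The Euler–Reynolds iteration and the use of Galilean phases come from [9]. Localizing waves by constant-coefficient potentials comes from [8].
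- The inductive bound on the material derivative of the stress comes from [12]. Sampling the stress at discrete times comes from [1].
- The waves are the pressureless Mikado flows of Daneri and Székelyhidi [6].
- Keeping Mikado flows in neighbouring space-time cells disjoint by choosing shifts is an idea of De Lellis and Kwon [7], who use it with transported phases.
- Spatially localized waves with geometrically growing frequencies appear in [14].

## 2. The inductive step

Write $\mathbb T_L^3=\mathbb R^3/L\mathbb Z^3$. We use $|\cdot|$ for Euclidean norms and for the distance to $0$ in a torus, and $\|\cdot\|$ for the supremum over space-time. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ act in space only. For a vector field $u$, put $D_u=\partial_t+u\cdot\nabla$.

For a constant vector $e$ and a function $\varphi$, put $\partial_e=e\cdot\nabla$ and

$$
B_e\varphi=e\otimes\nabla\varphi+\nabla\varphi\otimes e-(\partial_e\varphi)I .
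$$

This is a symmetric matrix field, and

$$
\operatorname{div}B_e\varphi=(\Delta\varphi)\,e. \tag{1}
$$

An *Euler–Reynolds flow* is a smooth, compactly supported triple $(v,p,R)$ on $\mathbb R\times\mathbb T^3_L$, with $R$ a symmetric matrix field, such that

$$
\partial_tv+\operatorname{div}(v\otimes v-R)+\nabla p=0,\qquad\operatorname{div}v=0. \tag{2}
$$

We write $\operatorname{supp}_tR$ for the projection of the support of $R$ to the time axis.

**Proposition 4.** *There are absolute constants $\varepsilon_0>0$ and $K\ge1$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, let $L\ge5$ be an integer, and let $(v,p,R)$ be an Euler–Reynolds flow on $\mathbb R\times\mathbb T_L^3$ with*

$$
\|R\|\le1,\qquad \|\nabla v\|,\ \|\nabla p\|,\ \|\nabla R\|,\ \|D_vR\|\le\varepsilon. \tag{3}
$$

*Then there is an Euler–Reynolds flow $(v',p,R')$, with the same pressure, such that*

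$$
\|R'\|\le K\varepsilon,\qquad\|\nabla v'\|\le K/\varepsilon,\qquad \|v'-v\|,\ \|\nabla R'\|,\ \|D_{v'}R'\|\le K. \tag{4}
$$

*Moreover, $v'-v$ and $R'$ vanish at all times at distance more than $2$ from $\operatorname{supp}_tR$.*

The idea is as follows. On a unit cell moving with the fluid, replacing $v$ and $R$ by constants costs $O(\varepsilon)$. Cutting off a wave of frequency $N$ to that cell costs $O(1/N)$. So we take $N$ comparable to $1/\varepsilon$.

Each step then multiplies the stress bound by about $\varepsilon$ and the velocity gradient bound by about $\varepsilon^{-2}$. Amplitudes therefore shrink by $\varepsilon^{1/2}$ and lengths by $\varepsilon^{5/2}$, which explains the exponent $1/5$.

## 3. Proof of Proposition 4

In this section $C$ denotes absolute constants. In particular, they do not depend on $L$, $\varepsilon$ or $\|v\|$. We may assume $R\not\equiv0$.

### Step 0. Objects fixed once and for all

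Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, and put

$$
E=\{e_1,\ e_2,\ e_3,\ e_1+e_2,\ e_1+e_3,\ e_2+e_3\},\qquad M=3\sum_{e\in E}e\otimes e .
$$

The six matrices $e\otimes e$ form a basis of the symmetric matrices. The coordinates of $S$ in this basis are $S_{kk}-\sum_{l\ne k}S_{kl}$ and $S_{kl}$ for $k<l$. If $|S|\le1$, they lie in $[-3,3]$, so we can write

$$
M-S=\sum_{e\in E}a_e(S)^2\,e\otimes e,\qquad 0\le a_e(S)\le\sqrt6. \tag{5}
$$

Let $\Gamma\subset\mathbb T^3$ be the union of the six closed curves $\{se:0\le s\le1\}$, $e\in E$. The difference set $\Gamma-\Gamma$ is a finite union of linear images of a square, so it is compact and has volume zero. Put $n=5\cdot11^3$, and fix $r>0$ so small that

$$
\Sigma=\{\xi\in\mathbb T^3:\operatorname{dist}(\xi,\Gamma-\Gamma)\le3r\}\quad\text{has volume less than }\frac1{6n}. \tag{6}
$$

For each $e\in E$, fix $\phi_e\in C^\infty(\mathbb T^3)$, supported within distance $r$ of $\Gamma$, with

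$$
\partial_e\phi_e=0,\qquad\int\phi_e=0,\qquad\int\phi_e^2=1.
$$

To construct it, take a nonzero smooth $\psi\ge0$ supported within distance $r$ of $0$. The function $\int_0^1\psi(\xi+se)\,ds$ is annihilated by $\partial_e$ and supported within distance $r$ of $\Gamma$. It is nonzero and vanishes outside $\Sigma$, so it is not constant. Normalize one of its nonzero partial derivatives.

By Fourier series, there are $F_e,G_e\in C^\infty(\mathbb T^3)$ with

$$
\Delta F_e=\phi_e,\qquad\Delta G_e=\phi_e^2-1,\qquad\partial_eF_e=\partial_eG_e=0 .
$$

Set $\varepsilon_0=\min(1/100,\ r/24)$. Given $\varepsilon\le\varepsilon_0$, let $N=\lfloor r/(24\varepsilon)\rfloor\ge1$, so that

$$
r/48\le N\varepsilon\le r/24. \tag{7}
$$

### Step 1. Cells on which $v$ and $R$ are almost constant

For any point $z=(s,\bar x)\in\mathbb R\times\mathbb T^3_L$, define

$$
y_z(t,x)=x-\bar x-(t-s)v(z)\in\mathbb T_L^3,\qquad Q_z=\{(t,x):|t-s|\le1,\ |y_z(t,x)|\le2\}.
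$$

We claim that

$$
|v-v(z)|\le6\varepsilon\quad\text{and}\quad|R-R(z)|\le6\varepsilon\qquad\text{on }Q_z. \tag{8}
$$

By (2) we have $D_vv=\operatorname{div}R-\nabla p$, so (3) gives

$$
\|D_vv\|\le3\varepsilon. \tag{9}
$$

Differentiation along the axis $\{y_z=0,\ |t-s|\le1\}$ of the cell is the operator

$$
D_{v(z)}=D_v+(v(z)-v)\cdot\nabla .
$$

Hence the maximum $\mu$ of $|v-v(z)|$ on the axis satisfies $\mu\le3\varepsilon+\varepsilon\mu$, which gives $\mu\le4\varepsilon$. In the same way, $|R-R(z)|\le\varepsilon+\varepsilon\mu\le2\varepsilon$ on the axis. Moving a distance at most $2$ in space changes $v$ and $R$ by at most $2\varepsilon$. This proves (8).

### Step 2. A partition of unity

We use the cells centred at the *lattice points* $z=(m,k)\in\mathbb Z\times(\mathbb Z/L\mathbb Z)^3$. Call two lattice points $z,z'$ *neighbours* if $Q_z\cap Q_{z'}\ne\emptyset$, allowing $z=z'$. For neighbours, (8) shows that

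$$
y_z-y_{z'}\text{ depends only on }t\text{ and moves with speed }|v(z)-v(z')|\le12\varepsilon. \tag{10}
$$

*Each lattice point $z=(m,k)$ has at most $n$ neighbours.* Let $z'=(m',k')$ be one of them. Then $|m-m'|\le2$. Also $|y_z-y_{z'}|\le4$ at some time within $1$ of $m'$. Since $y_{z'}(z')=0$, (10) gives $|y_z(z')|\le4+12\varepsilon\le5$. So for each of the five possible values of $m'$, the point $k'$ lies in a given ball of radius $5$. This leaves at most $5\cdot11^3=n$ choices.

*If $m\in\mathbb Z$ and $P=(t,x)$ satisfies $|t-m|\le1$, then $|y_{(m,k)}(P)|\le1$ for some $k$.* Let $k$ be an integer point nearest to $x+(m-t)v(P)$, and put $z=(m,k)$. Then $|y_P(z)|\le\sqrt3/2$, so $z\in Q_P$. Applying (8) to $Q_P$ gives

$$
|y_z(P)|=\big|-y_P(z)+(t-m)(v(P)-v(z))\big|\le\sqrt3/2+6\varepsilon\le1 .
$$

Fix $\theta\in C_c^\infty(-1,1)$ with $\sum_{m\in\mathbb Z}\theta(t-m)^2=1$. Fix $\eta\in C_c^\infty(\{y\in\mathbb R^3:|y|<2\})$ equal to $1$ for $|y|\le1$. Since $L\ge5$, we may regard $\eta$ as a function on $\mathbb T_L^3$. For $z=(m,k)$, set

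$$
\chi_z=\theta(t-m)\,\eta(y_z)\Big(\sum_{k'}\eta(y_{(m,k')})^2\Big)^{-1/2}
$$

when $|t-m|\le1$, and $\chi_z=0$ otherwise. We have just shown that the sum is at least $1$. So $\chi_z$ is smooth and supported in $Q_z$, and $\sum_k\chi_{(m,k)}^2=\theta(t-m)^2$.

On $Q_z$, only neighbours $z'$ of $z$ contribute to the sum. For these, $\nabla y_{z'}=I$ and $D_{v(z)}y_{z'}=v(z)-v(z')$ are bounded constants. The chain rule therefore gives

$$
\|\nabla^aD_{v(z)}^{\,b}\chi_z\|\le C\qquad(a+b\le3). \tag{11}
$$

From now on, $z$ ranges only over the finitely many lattice points $(m,k)$ with $\operatorname{dist}(m,\operatorname{supp}_tR)\le1$. Then

$$
\rho:=\sum_z\chi_z^2\quad\text{depends only on }t,\qquad\text{and}\qquad\rho R=R. \tag{12}
$$

### Step 3. Disjoint tubes

For each index $i=(z,e)$ with $e\in E$, put $Q_i=Q_z$, $c_i=v(z)$, and

$$
A_i=a_e(R(z))\,\chi_z,\qquad \xi_i=Ny_z+h_i\in\mathbb T^3,\qquad W_i=A_i\,\phi_e(\xi_i)\,e .
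$$

The factor $a_e(R(z))$ is a constant. The phase $\xi_i$ is well defined because $N$ and $L$ are integers. We claim that the constant shifts $h_i\in\mathbb T^3$ can be chosen so that

$$
W_i\otimes W_j=0\qquad\text{for }i\ne j. \tag{13}
$$

Order the indices and choose the shifts one at a time. Given $i$, there are at most $6n$ earlier indices $j$ with $Q_i\cap Q_j\ne\emptyset$. For each of them, pick a point $P_j\in Q_i\cap Q_j$ and require

$$
(\xi_i-\xi_j)(P_j)\notin\Sigma .
$$

Each requirement excludes $h_i$ from one translate of $\Sigma$. By (6), some $h_i$ satisfies all of them.

By (10) and (7), at any point of $Q_i\cap Q_j$ the value of $\xi_i-\xi_j$ differs from its value at $P_j$ by at most $2\cdot12\varepsilon N\le r$. So it lies at distance more than $2r$ from $\Gamma-\Gamma$. Hence $\xi_i$ and $\xi_j$ cannot both be within distance $r$ of $\Gamma$ at that point. This proves (13).

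### Step 4. Exact solutions of the linear equation

Write $X=\mathcal O(b)$ to mean

$$
|X|+\varepsilon|\nabla X|+\varepsilon|D_vX|\le Cb .
$$

By the product rule, $\mathcal O(b)\,\mathcal O(b')=\mathcal O(bb')$. By (8), on $Q_i$ we may replace $D_v$ by $D_{c_i}$ in this definition.

Fix $i=(z,e)$, and abbreviate $A=A_i$, $\xi=\xi_i$ and $D=D_{c_i}$. The operator $D$ has constant coefficients, and $D\xi=0$. Define

$$
f=N^{-2}A\,F_e(\xi),\qquad g=N^{-2}A^2\,G_e(\xi),
$$

$$
w_i=(\Delta f)\,e-\nabla\partial_ef,\qquad T_i=(\Delta g)\,e\otimes e-B_e(\partial_eg+Df)+(\partial_eDf)\,I .
$$

Both $w_i$ and $T_i$ are smooth and supported in $Q_i$, and $T_i$ is symmetric. Clearly $\operatorname{div}w_i=0$. By (1),

$$
\operatorname{div}T_i=(\partial_e\Delta g)\,e-\Delta(\partial_eg+Df)\,e+\nabla\partial_eDf=-Dw_i .
$$

Since $c_i$ is constant and $\operatorname{div}w_i=0$, this is the same as

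$$
\partial_tw_i+\operatorname{div}(T_i+c_i\otimes w_i+w_i\otimes c_i)=0. \tag{14}
$$

We now identify the leading terms of $w_i$ and $T_i$. Both $\partial_e$ and $D$ annihilate $F_e(\xi)$, so

$$
\begin{gathered}
\Delta f=A\,\phi_e(\xi)+2N^{-1}\nabla A\cdot(\nabla F_e)(\xi)+N^{-2}(\Delta A)F_e(\xi),\\
\partial_ef=N^{-2}(\partial_eA)F_e(\xi),\qquad Df=N^{-2}(DA)F_e(\xi).
\end{gathered}
$$

The same formulas hold for $g$, with $A^2$, $G_e$, $\phi_e^2-1$ in place of $A$, $F_e$, $\phi_e$.

By (11), the functions $A$ and $A^2$, and their derivatives of order at most two in $\nabla$ and $D$, are $\mathcal O(1)$. By (7), any fixed smooth function of $\xi$ is $\mathcal O(1)$ on $Q_i$, and $N^{-1}\le C\varepsilon$. One further spatial derivative of $\partial_ef$, $\partial_eg$ or $Df$ produces at most one factor of $N$, so the gradients of these three functions are $\mathcal O(\varepsilon)$. Therefore $W_i=\mathcal O(1)$ and

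$$
w_i=W_i+\mathcal O(\varepsilon),\qquad T_i=W_i\otimes W_i-A_i^2\,e\otimes e+\mathcal O(\varepsilon), \tag{15}
$$

with errors supported in $Q_i$.

### Step 5. The new flow

Put $w=\sum_iw_i$ and $v'=v+w$, and define

$$
R'=R-\rho M+w\otimes w-\sum_iT_i+\sum_i\big[(v-c_i)\otimes w_i+w_i\otimes(v-c_i)\big].
$$

Then $R'$ is symmetric, and

$$
v'\otimes v'-R'=v\otimes v-R+\rho M+\sum_i(T_i+c_i\otimes w_i+w_i\otimes c_i).
$$

The term $\rho M$ does not depend on $x$. So (2) and (14) show that $(v',p,R')$ is an Euler–Reynolds flow. The assertion about supports holds because every cell we use lies within time $2$ of $\operatorname{supp}_tR$.

It remains to prove (4). Each point lies in $Q_i$ for at most $6n$ indices $i$, so we may sum the estimates (15). This gives $w=\mathcal O(1)$. Using (13) and then (5), it also gives

$$
w\otimes w-\sum_iT_i=\sum_{i=(z,e)}A_i^2\,e\otimes e+\mathcal O(\varepsilon)=\sum_z\chi_z^2\,\big(M-R(z)\big)+\mathcal O(\varepsilon).
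$$

Inserting this into the definition of $R'$ and using (12), we obtain

$$
R'=\sum_z\chi_z^2\,\big(R-R(z)\big)+\sum_i\big[(v-c_i)\otimes w_i+w_i\otimes(v-c_i)\big]+\mathcal O(\varepsilon).
$$

By (3), (8) and (9), both $R-R(z)$ and $v-v(z)$ are $\mathcal O(\varepsilon)$ on $Q_z$. Hence $R'=\mathcal O(\varepsilon)$.

Written out, $w=\mathcal O(1)$ and $R'=\mathcal O(\varepsilon)$ say that

$$
\|w\|\le C,\qquad\|\nabla w\|\le C/\varepsilon,\qquad\|R'\|\le C\varepsilon,\qquad\|\nabla R'\|+\|D_vR'\|\le C .
$$

Since $\nabla v'=\nabla v+\nabla w$ and $D_{v'}R'=D_vR'+w\cdot\nabla R'$, the bounds (4) follow. ∎

## 4. Proof of Theorem 1

**Parameters.** Since $0<\beta<1/5$, we can fix an integer $\Lambda\ge5$ so large that

$$
\Lambda^{1-5\beta}\ge K^3\qquad\text{and}\qquad\varepsilon:=K^{-1}\Lambda^{-2\beta}\le\varepsilon_0 .
$$

**Scaling.** If $(v,p,R)$ is an Euler–Reynolds flow on $\mathbb R\times\mathbb T^3$ and $\kappa,\lambda>0$, then

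$$
(\kappa v,\ \kappa^2p,\ \kappa^2R)(\kappa t/\lambda,\ x/\lambda) \tag{16}
$$

is an Euler–Reynolds flow on $\mathbb R\times\mathbb T^3_\lambda$. For $\kappa=\lambda^\beta$, the rescaled flow satisfies (3) exactly when the original flow satisfies

$$
\begin{gathered}
\|R\|\le\lambda^{-2\beta},\qquad\|\nabla v\|\le\varepsilon\lambda^{1-\beta},\\
\|\nabla p\|,\ \|\nabla R\|\le\varepsilon\lambda^{1-2\beta},\qquad\|D_vR\|\le\varepsilon\lambda^{1-3\beta}.
\end{gathered} \tag{$H_\lambda$}
$$

Suppose $(H_\lambda)$ holds for an integer $\lambda\ge5$. Rescale, apply Proposition 4, and scale back. We get an Euler–Reynolds flow $(v',p,R')$ on $\mathbb R\times\mathbb T^3$ with

$$
\begin{gathered}
\|v'-v\|\le K\lambda^{-\beta},\qquad\|R'\|\le K\varepsilon\lambda^{-2\beta},\qquad\|\nabla v'\|\le K\varepsilon^{-1}\lambda^{1-\beta},\\
\|\nabla R'\|\le K\lambda^{1-2\beta},\qquad\|D_{v'}R'\|\le K\lambda^{1-3\beta}.
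\end{gathered}
$$

Moreover, $v'-v$ and $R'$ vanish at times more than $2\lambda^{\beta-1}$ away from $\operatorname{supp}_tR$. Our choice of parameters gives

$$
K\varepsilon=\Lambda^{-2\beta},\qquad K\varepsilon^{-1}\le\varepsilon\Lambda^{1-\beta},\qquad K\le\varepsilon\Lambda^{1-3\beta}\le\varepsilon\Lambda^{1-2\beta}.
$$

Since $p$ is unchanged, it follows that $(v',p,R')$ satisfies $(H_{\Lambda\lambda})$.

**The first flow.** The vector field $X=\partial_tu+\operatorname{div}(u\otimes u)+\nabla p$ has zero spatial mean and vanishes for $t\notin J$. Define $\Delta^{-1}$ by Fourier series and put

$$
R_1=\sum_{l=1}^3B_{e_l}\Delta^{-1}X_l .
$$

By (1), $\operatorname{div}R_1=X$. So $(u,p,R_1)$ is an Euler–Reynolds flow with $\operatorname{supp}_tR_1\subset J$.

The statement of Theorem 1 is invariant under (16) with $\lambda=1$, provided $J$ and $\sigma$ are replaced by $J/\kappa$ and $\sigma/\kappa$. Under this rescaling, all the norms appearing in $(H_\Lambda)$ tend to zero as $\kappa\to0$. We may therefore assume that $(u,p,R_1)$ satisfies $(H_\Lambda)$ and that $\sigma\ge1$.

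**The limit.** Put $v_1=u$ and $\lambda_q=\Lambda^q$. By induction we obtain Euler–Reynolds flows $(v_q,p,R_q)$, $q\ge1$, satisfying $(H_{\lambda_q})$, with

$$
\|v_{q+1}-v_q\|\le K\lambda_q^{-\beta}.
$$

Thus $v_q$ converges uniformly to a bounded continuous field $v$, and $R_q\to0$ uniformly. Passing to the limit in (2) shows that $(v,p)$ is a weak solution of (E).

Since $\Lambda^{\beta-1}\le5^{-4/5}<1/3$, we have $\sum_{q\ge1}2\lambda_q^{\beta-1}\le1\le\sigma$. So every $R_q$ and every $v_{q+1}-v_q$ vanishes when $\operatorname{dist}(t,J)>\sigma$. Hence $v=u$ at those times.

**Hölder continuity.** Now let $C$ denote constants independent of $q$. The fields $v_q$ are uniformly bounded, and

$$
\partial_tv_q=-v_q\cdot\nabla v_q-\nabla p+\operatorname{div}R_q .
$$

So $(H_{\lambda_q})$ gives $\|\partial_tv_q\|+\|\nabla v_q\|\le C\lambda_q^{1-\beta}$. We also have $\|v-v_q\|\le C\lambda_q^{-\beta}$.

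Let $P,P'\in\mathbb R\times\mathbb T^3$ be at distance $d\in(0,1]$. Choose $q\ge1$ with $\lambda_q^{-1}<d\le\Lambda\lambda_q^{-1}$. Then

$$
|v(P)-v(P')|\le2\|v-v_q\|+C\lambda_q^{1-\beta}d\le C\lambda_q^{-\beta}\le Cd^{\beta}.
$$

Since $v$ is bounded, $v\in C^\beta(\mathbb R\times\mathbb T^3)$. ∎
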